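\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,parskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Lp}{(-\Delta)^s_p}

\begin{document}
\title{Null sets of harmonic measure and failure of the Fatou theorem for fractional $p$-Laplace problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the nonlocal forms of Martio's subadditivity problem and of the Fatou problem. For every $N\ge2$, $s\in(0,1)$ and $p\in(1,\infty)\setminus\{2\}$, we exhibit a bounded domain in $\R^N$ in which a set of positive $(s,p)$-harmonic measure is a finite union of sets of $(s,p)$-harmonic measure zero. The domain is a ball with a compact set $K$ removed, and any Ahlfors regular $K$ whose dimension lies in an explicit interval can be used. Moreover, for every finite Borel measure $\mu$ on $K$, there is a bounded $(s,p)$-harmonic function which fails to have a nontangential limit at $\mu$-almost every point.

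\medskip
\noindent\textbf{Key words:} Fractional $p$-Laplacian, nonlinear harmonic measure, Perron solution, Fatou theorem, maximum principle, Ahlfors regular set.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35R11, 31C45, 31B25, 35B50.
\end{abstract}

\section{Introduction}
The subject of this paper is the boundary behavior, for discontinuous boundary data, of solutions to
\begin{equation*}
\Lp u=0\quad\text{in }\Om, \tag{$\mathcal P$}\label{P}
\end{equation*}
where $\Om\subset\R^N$ is open and bounded, $0<s<1$ and $1<p<\infty$. The operator is normalized by
\[
\Lp u(x)=\lim_{\e\to0}\int_{\R^N\setminus B_\e(x)}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
The $(s,p)$-harmonic measure $\omega(\cdot,E)$ of a set $E\subset\partial\Om$ is the upper Perron solution of \eqref{P} with datum $\chi_E$. For $p=2$ it is an outer measure in $E$. For $p\ne2$ two basic questions arise. Is a finite union of sets of harmonic measure zero again of harmonic measure zero? Is there a measure on the boundary with respect to which all bounded solutions have nontangential limits almost everywhere?

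For the $p$-Laplacian both questions have a long history, see \cite{HKM}. Wolff \cite{W} constructed, for $p>2$, a bounded $p$-harmonic function in the half-plane which has boundary limits only on a set of zero length, and Lewis \cite{L} treated $1<p<2$. The question on null sets is due to Martio \cite{M}. Llorente, Manfredi and Wu \cite{LMW} answered it by writing the real line as a finite union of null sets. Trees were considered in \cite{KLW}. Later, Akman, Lewis and Vogel \cite{ALV} dealt with complements of planes of higher codimension. These Euclidean constructions start from a periodic solution whose limit at infinity differs from the mean of its boundary values.

On the nonlocal side, H\"older and Harnack estimates are due to Di Castro, Kuusi and Palatucci \cite{DKP1,DKP2}. The Perron method was developed by Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP} and by Lindgren and Lindqvist \cite{LL}. Kim, Lee and Lee \cite{KLL} proved the Wiener criterion. Bj\"orn, Bj\"orn and Kim \cite{BBK1,BBK2} studied resolutivity, perturbations of the data on sets of zero capacity, and fine continuity. To our knowledge, neither of the two questions has been decided for \eqref{P} for any $p\neq2$.

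We show that both answers are negative, for all $N\ge 2$, $s\in(0,1)$ and $p\ne2$. A nonlocal equation reads its data on the whole complement of $\Om$, so the questions are of interest where the complement is thin. We therefore remove from a ball an Ahlfors regular set $K$ of dimension $m\in(N-sp,N)$. No periodic solution is available in this setting. Instead, we consider the boundary datum which equals $1$ on balls of radius $\e\rho$, placed at mutual distance about $\rho$, and $0$ elsewhere. These balls occupy a fraction of order $\e^m$ of $K$. We prove that, as $\rho\to0$, the solution behaves as if its boundary value were
\[
\text{at least }\ c\,\e^{N/(p-1)},\qquad\text{and, for $p<2$, at most }\ C_\beta\,\e^{\beta}\ \text{ whenever }0<\beta<\frac{N-sp}{p-1}.
\]
If $p\ne2$, one of these bounds is incompatible with $\e^m$ for a whole interval of dimensions $m$. The main tool is an averaged maximum principle (Proposition \ref{amp}), in which the solution is controlled near $K$ only in $L^{p-1}$ on small cells. Its proof uses the long range interactions in an essential way.

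The idea of repeating such a mismatch along a sparse sequence of scales is Wolff's. The use of finitely many oscillations, together with a stopping procedure, comes from \cite{LMW}, and decay exponents were used to detect the mismatch in \cite{ALV}. What is new here is the nonlocal mechanism behind the mismatch. It needs no flatness or symmetry of $K$, and it applies to every measure on $K$.

\section{Preliminaries and Main results}
\subsection{Notation}
We write $t_\pm=\max\{\pm t,0\}$, $J(t)=|t|^{p-2}t$ and $\ka(x)=|x|^{-N-sp}$. The mean of $f$ over a ball $B$ is $(f)_B$, and $d_Y$ is the distance to a set $Y$. A set is $t$-separated if its points are at mutual distance at least $t$.

Throughout, $K\subset B_1$ is a nonempty compact Ahlfors $m$-regular set. That is, $K$ carries a measure $\nu$ with $C_K^{-1}r^m\le\nu(B_r(z))\le C_Kr^m$ for $z\in K$ and $0<r\le1$. We always assume
\begin{equation}\label{dim}
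\max\{0,N-sp\}<m<N,
\end{equation}
and we put $\Om=B_2\setminus K$ and $d=d_K$. Unless indicated otherwise, constants depend only on $N,s,p,m,C_K$. A covering argument gives
\begin{equation}\label{layer}
|\{d<\tau r\}\cap B_r(z)|\le C\tau^{N-m}r^N\qquad(z\in K,\ 0<r,\tau\le1).
\end{equation}
Hence $|K|=0$, and there is $\gamma_0>0$ such that every such ball $B_r(z)$ contains a point with $d\ge\gamma_0r$. The nontangential regions at $z\in K$ are
\[
\Gamma_\gamma(z)=\{x\in\Om: d(x)\ge\gamma|x-z|\},\qquad 0<\gamma\le\gamma_0 .
\]

\subsection{Function spaces and known results}
The seminorm of $W^{s,p}(D)$ and the tail are given by
\begin{align*}
[u]_{W^{s,p}(D)}^p&=\int_D\int_D|u(x)-u(y)|^p\ka(x-y)\,dx\,dy,\\
T(u;x,r)^{p-1}&=r^{sp}\int_{|y-x|>r}|u(y)|^{p-1}\ka(x-y)\,dy .
\end{align*}
The space $L^{p-1}_{sp}(\R^N)$ consists of the functions in $L^{p-1}_{\rm loc}(\R^N)$ with finite tails.

\begin{Definition}
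Let $D$ be open and $u\in C(D)\cap W^{s,p}_{\rm loc}(D)\cap L^{p-1}_{sp}(\R^N)$. We say that $\Lp u\le f$ in $D$ if
\[
\frac12\iint_{\R^{2N}} J(u(x)-u(y))(\phi(x)-\phi(y))\ka(x-y)\,dx\,dy\le\int f\phi
\]
for all $0\le\phi\in W^{s,p}(\R^N)$ with compact support in $D$. If $f=0$, then $u$ is a subsolution and $-u$ is a supersolution. A solution is a function which is both.
\end{Definition}

We shall use the following known facts.
\begin{itemize}
\item[(F1)] A uniformly bounded family of solutions in $D$ is locally equicontinuous in $D$ \cite{DKP2}. If a sequence from such a family converges locally uniformly in $D$ and a.e.\ in $\R^N$, then its limit is a solution \cite{KKP}.
\item[(F2)] The positive part of a subsolution is a subsolution, see \cite{KKP}. Being a subsolution is a local property, and a nonnegative function is a subsolution in the interior of its zero set. Consequently, if $u$ is continuous in a ball $B$, is a subsolution in $B\setminus K$ and is negative on $K\cap B$, then $u_+$ is a subsolution in $B$.
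\item[(F3)] (Superposition, \cite[Lemma 2.8]{IMS}.) If $D$ is bounded and $\tilde u\in L^{p-1}_{sp}(\R^N)$ equals $u$ near $\overline D$, then, weakly in $D$,
\[
\Lp\tilde u(x)=\Lp u(x)+\int\big[J(u(x)-\tilde u(y))-J(u(x)-u(y))\big]\ka(x-y)\,dy .
\]
\item[(F4)] The solution $\zeta$ of $\Lp\zeta=1$ in $B_1$, $\zeta=0$ outside $B_1$, is continuous in $\R^N$ and positive in $B_1$ \cite{IMS}.
\item[(F5)] (Logarithmic lemma, \cite[Lemma 1.3]{DKP2}.) If $v\ge0$ in $\R^N$ and $v$ is a supersolution in $B_{4r}(z)$, then $[\log(v+t)]^p_{W^{s,p}(B_r(z))}\le Cr^{N-sp}$ for all $t>0$.
\item[(F6)] If $sp<N$ and $\frac{N-sp}p<\beta<\frac{N-sp}{p-1}$, then $\Lp|x|^{-\beta}=c_\beta|x|^{-\beta(p-1)-sp}$ in $\R^N\setminus\{0\}$, with $c_\beta>0$ \cite[Appendix A]{BMS}.
\item[(F7)] (Wiener criterion, \cite{KLL}.) Let $D$ be open and bounded, and let $G$ be Lipschitz with compact support. The variational solution in $D$ with datum $G$ tends to $G(z)$ at every $z\in\partial D$ for which
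\[
\liminf_{r\to0}r^{sp-N}{\rm cap}\big(\overline{B_r(z)}\setminus D,B_{2r}(z)\big)>0 .
\]
Here ${\rm cap}(E,B)$ is the infimum of $[\phi]^p_{W^{s,p}(\R^N)}$ over all $\phi\in C_c^\infty(B)$ with $\phi\ge1$ on $E$.
\end{itemize}

\subsection{Statements of main results}
Recall from \cite{KKP,BBK1} that the $(s,p)$-superharmonic functions in $\Om$ are the functions in $L^{p-1}_{sp}(\R^N)$ which are lower semicontinuous in $\Om$ and obey the comparison principle with respect to solutions on open sets $D\Subset\Om$. Every solution is $(s,p)$-superharmonic.

\begin{Definition}\label{hm}
For $E\subset\partial\Om$ and $x\in\Om$, the harmonic measure $\omega(x,E)$ is the infimum of $v(x)$ over all $(s,p)$-superharmonic functions $v$ in $\Om$ such that $v\ge0$ in $\R^N$ and $\liminf_{\Om\ni y\to z}v(y)\ge1$ for all $z\in E$. The set $E$ is null if $\omega(\cdot,E)\equiv0$.
\end{Definition}

Our hypothesis, in addition to \eqref{dim}, is
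\begin{equation*}
m>\frac N{p-1}\qquad\text{or}\qquad m<\frac{N-sp}{p-1}. \tag{$\mathcal H$}\label{H}
\end{equation*}
The first alternative forces $p>2$. The second forces $p<2$ and $sp<N$.

\begin{Theorem}[Null sets]\label{T1}
Assume \eqref{H}. Then there are finitely many null $G_\delta$ sets $E_1,\dots,E_L$ with $K=E_1\cup\dots\cup E_L$, although $\omega(\cdot,K)>0$ in $\Om$.
\end{Theorem}

\begin{Theorem}[Failure of the Fatou theorem]\label{T2}
Assume \eqref{H}, and let $\mu$ be a finite Borel measure on $K$.
\begin{itemize}
\item[(i)] There is a solution $u$ of \eqref{P}, with $0\le u\le1$ in $\R^N$ and $u=0$ outside $B_2$, such that for $\mu$-a.e.\ $z\in K$ and every $\gamma\in(0,\gamma_0]$ the limit of $u(x)$ as $\Gamma_\gamma(z)\ni x\to z$ does not exist.
\item[(ii)] There is a null Borel set $E\subset K$ with $\mu(K\setminus E)=0$.
\end{itemize}
\end{Theorem}

For every $m\in(0,N)$ there is a self-similar Cantor set which is $m$-regular, and for $N\ge2$ it does not disconnect $B_2$. If $N\ge2$ and $p\ne2$, some $m$ satisfies both \eqref{dim} and \eqref{H}. For $p=2$, sums of superharmonic functions are superharmonic. Hence we obtain:

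\begin{Corollary}
Let $N\ge2$, $0<s<1$ and $1<p<\infty$. The $(s,p)$-harmonic measure is subadditive on null sets in every bounded domain of $\R^N$ if and only if $p=2$.
\end{Corollary}

The choice $m=N-1$ gives a result for flat boundaries.

\begin{Corollary}
Let $N\ge2$, $sp>1$, and let $K$ be a closed $(N-1)$-dimensional disc. The conclusions of Theorems \ref{T1} and \ref{T2} hold if $p>2+\frac1{N-1}$ or $p<\frac{2N-1}{N-1+s}$. In particular, for a given $p\ne2$ they hold in all sufficiently large dimensions.
\end{Corollary}

\begin{Remark}
By Theorem \ref{T1}, the upper Perron solution of a bounded Borel datum can change when the datum is modified on a null set. The theorems also apply for $N=1$, provided $p>2$, or $p<2$ and $sp<1$. We do not claim that \eqref{H} is necessary. Sets with $\frac{N-sp}{p-1}\le m\le\frac N{p-1}$ are not covered here.
\end{Remark}

\section{Boundary estimates and maximum principle}
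\subsection{Comparison and boundary decay}
We begin with a form of the comparison principle which keeps track of the exterior values.

\begin{Lemma}\label{touch}
Let $u$ be a subsolution and $v$ a supersolution in a bounded open set $D$. Suppose that $A:=\sup_D(u-v)>\limsup_{D\ni x\to\partial D}(u-v)(x)$. Then there is $x\in D$ with $u(x)-v(x)=A$ and
\[
\Theta(x):=\int_{\R^N\setminus D}\big[J(u(x)-u(y))-J(v(x)-v(y))\big]\ka(x-y)\,dy\le0 .
\]
In particular, if $u\le v$ a.e.\ outside $D$ and $\limsup_{D\ni x\to\partial D}(u-v)(x)\le0$, then $u\le v$ in $D$.
\end{Lemma}
\begin{proof}
For small $t>0$ the function $\phi=(u-v-A+t)_+\chi_D$ has compact support in $D$. We test both inequalities with $\phi$ and subtract. Since $J$ is increasing, the integral over $D\times D$ is nonnegative, and so $\int_D\phi\,\Theta\le0$. Thus $\Theta\le0$ at some point where $u-v>A-t$. As $\Theta$ is continuous in $D$, we may let $t\to0$. In the situation of the last assertion, $A>0$ would give $\Theta(x)>0$.
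\end{proof}

The next lemma is a variant of the tail estimate in \cite{DKP1}. Its proof adds a distant mass to a barrier, as in the Hopf lemmas of \cite{DQ} and \cite{GKS}.

\begin{Lemma}\label{jump}
If $u$ is a supersolution in $B_{2t}(x)$ and $u\ge0$ in this ball, then
\[
T(u_+;x,2t)\le Cu(x)+C\,T(u_-;x,2t).
\]
\end{Lemma}
\begin{proof}
Let $x=0$, $t=1$ and $T_\pm=T(u_\pm;0,2)$. For $a\ge0$ and $b\in\R$ we have
\[
J(a-b)\le Ca^{p-1}+Cb_-^{p-1}-cb_+^{p-1}.
\]
By (F3) and (F4), for $\lambda>0$ the function $w=\lambda\zeta+u\chi_{\R^N\setminus B_2}$ therefore satisfies
\[
\Lp w\le C\lambda^{p-1}+CT_-^{p-1}-cT_+^{p-1}\quad\text{in }B_1 .
\]
If $cT_+^{p-1}\le CT_-^{p-1}$, there is nothing to prove. Otherwise we choose $\lambda$ so that the right hand side vanishes. Comparison gives $u(0)\ge\lambda\zeta(0)$, which is the claim.
\end{proof}

The following decay estimate is of a familiar type, compare \cite{KLL}. We prove it in the form that we need.

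\begin{Lemma}\label{decay}
There is a function $\varpi$ with $\varpi(\theta)\to0$ as $\theta\to0$ and with the following property. Let $z\in K$ and $r\le1$, and let $w\ge0$ be a bounded subsolution in $B_r(z)$ which vanishes on $K\cap B_r(z)$. Then
\[
\sup_{B_{\theta r}(z)}w\le\varpi(\theta)\Big(\sup_{B_r(z)}w+T(w;z,r)\Big),\qquad0<\theta\le1 .
\]
\end{Lemma}
\begin{proof}
\textit{Step I}: A trace inequality. For continuous $f$ we claim that
\begin{equation}\label{trace}
r^{-m}\int_{B_{r/2}(z)}|f-(f)_{B_r(z)}|\,d\nu\le Cr^{s-N/p}[f]_{W^{s,p}(B_r(z))}.
\end{equation}
Indeed, $|(f)_{B_t(y)}-(f)_{B_{t/2}(y)}|^p\le Ct^{sp-N}[f]^p_{W^{s,p}(B_t(y))}$ for $t\le r/2$. By Fubini's theorem, the $\nu$-integral of this expression over $y\in B_{r/2}(z)$ is at most $Ct^{m+sp-N}[f]^p_{W^{s,p}(B_r(z))}$. The difference $(f)_{B_r(z)}-(f)_{B_{r/2}(y)}$ is estimated in the same way. Since $m+sp>N$, the $L^p(\nu)$ norms can be summed over $t=2^{-i}r$, and \eqref{trace} follows.

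\textit{Step II}: If $0\le w\le1$ in $\R^N$, then $w\le1-c_*$ in $B_{r/4}(z)$, with $c_*\in(0,1)$.

Let $v=1-w$ and $t>0$. The function $f=\log(v+t)$ is nonnegative on $K\cap B_r(z)$. By (F5) and \eqref{trace}, $(f)_{B_{r/4}(z)}\ge-C$. Using Jensen's inequality and letting $t\to0$, we get $(v^{p-1})_{B_{r/4}(z)}\ge c$. Since $v\le1$, removing a ball of radius $c'r$, with $c'$ small, takes away at most half of this integral. Hence $T(v;x,c'r)\ge c$ for $x\in B_{r/4}(z)$, and Lemma \ref{jump} gives $v(x)\ge c_*$.

\textit{Step III}: Iteration. Let $M=\sup_{B_r(z)}w+T(w;z,r)$. By (F3), $w$ remains a subsolution in $B_{r/2}(z)$ when it is replaced outside $B_r(z)$ by a large fixed multiple of $M$. So we may assume $0\le w\le1$ in $\R^N$.

Suppose that $w\le M_i:=(1-c_*^2)^i$ in $B_{r_i}(z)$, and let $t\le r_i/4$. Replace $w$ by $(1+c_*)M_i$ outside $B_{2t}(z)$. By (F3), the new function $\tilde w$ satisfies
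\[
\Lp\tilde w\le-cM_i^{p-1}t^{-sp}+Cr_i^{-sp}\le0\quad\text{in }B_t(z),
\]
provided $t/r_i$ is small, depending on $i$. Step II gives $w\le(1-c_*)(1+c_*)M_i=M_{i+1}$ in $B_{t/4}(z)$. The lemma follows by induction.
\end{proof}

By \eqref{trace} and the Poincar\'e inequality, ${\rm cap}(K\cap\overline{B_r(z)},B_{2r}(z))\ge cr^{N-sp}$ for $z\in K$. Hence, for any ball $B$, (F7) applies at every boundary point of $B\setminus K$. By uniform approximation and comparison, for each $G\in C_c(\R^N)$ there is a unique function in $C(\R^N)$ which is a solution in $B\setminus K$ and equals $G$ elsewhere.

For $g\in C(K)$, we denote by $Hg\in C(\R^N)$ the solution in $\Om$ which equals $g$ on $K$ and $0$ outside $B_2$. The map $H$ is monotone, and $H(\lambda g)=\lambda Hg$ for $\lambda\in\R$.

\subsection{An averaged maximum principle}
We call a family $u=u_\rho$, defined for small $\rho>0$, \emph{admissible} if its members are continuous in $\R^N$, uniformly bounded, and solutions in $\Om$. Fix $z\in K$. For functions $w=w_\rho$ and sets $E=E_\rho$ we write
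\[
w\preceq b\ \text{ on }E\qquad\text{if}\qquad\lim_{r\to0}\ \limsup_{\rho\to0}\ \sup_{E_\rho\cap B_r(z)}w_\rho\le b ,
\]
and $w\succeq b$ means $-w\preceq-b$. Applying (F2) and Lemma \ref{decay} to $(u-b-\eta)_+$, with $\eta>0$ arbitrary, we see that for admissible families
\begin{equation}\label{spread}
u\preceq b\ \text{ on }K\quad\Longrightarrow\quad u\preceq b\ \text{ on }\R^N .
\end{equation}
We also note that, for $x\in B_r(z)$ and $t\le\rho$, the complement of $B_{2r}(z)$ contributes $O(\rho^{sp})$ to $T(u_\rho;x,t)^{p-1}$. For this reason the constants below do not depend on the uniform bound of the family.

\begin{Proposition}\label{amp}
There is $C_1\ge1$ with the following property. Let $u$ be admissible, let $Y=Y_\rho\subset K$ be closed and nonempty, let $0<t=t_\rho\to0$, and let $b\ge0$. Assume that
\begin{itemize}
\item[(a)] $u\preceq b$ on $\{t\le d_Y\le2t\}$ and on $K\cap\{d_Y\ge t\}$;
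\item[(b)] $\displaystyle t^{-N}\int_{B_{2t}(y)\cap\{d_Y<t\}}u_+^{p-1}\preceq b^{p-1}$, as a function of $y\in Y$.
\end{itemize}
Then $u\preceq C_1b$ on $\{d_Y\ge t\}$.
\end{Proposition}
\begin{proof}
After an arbitrarily small increase of $b$, we have $b>0$, and there is $r<1/2$ such that (a) and (b) hold as ordinary inequalities in $B_{2r}(z)$ for all small $\rho$. Let $M$ be a bound for $|u|$. Let $v\in C(\R^N)$ be the solution in $B_r(z)\setminus K$ which equals $M\min\{1,|x-z|/r\}$ elsewhere. Then $0\le v\le M$, $v(z)=0$, and $v$ is independent of $\rho$. Put
\[
D=\big(B_r(z)\cap\{d_Y>2t\}\big)\setminus K,\qquad A=\sup_D(u-v).
\]
It suffices to show that $A\le C_1b$ for small $\rho$.

Suppose that $A>C_1b$. Since $u-v\le b$ on $\partial D$, Lemma \ref{touch} provides $x\in D$ with $u(x)-v(x)=A$ and
\begin{equation}\label{neg}
\int_{\R^N\setminus D}I(y)\ka(x-y)\,dy\le0,\qquad I(y):=J(u(x)-u(y))-J(v(x)-v(y)).
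\end{equation}
We have $I(y)\ge0$ whenever $u(y)-v(y)\le A$. This covers all points of $\R^N\setminus D$ outside the layer $B_r(z)\cap\{d_Y<t\}$. For $y\notin B_{2r}(z)$ we have $u(x)-u(y)\ge v(x)-v(y)+b$. Hence these points contribute at least $c(M,b,r)>0$ to \eqref{neg}.

To handle the layer, take a maximal $t$-separated set $\{y_i\}\subset Y$. Split $\{d_Y<t\}$ into cells $Q_i$ according to the nearest point $y_i$, so that $B_{t/2}(y_i)\subset Q_i\subset B_{2t}(y_i)$. We keep only the cells which meet $B_r(z)$. Choose $\ell>0$, independent of $\rho$, such that $v$ varies by at most $b/4$ over distances up to $2\ell$.

Let $Q_i$ meet $B_\ell(x)$, and let $4t\le\ell$. Since $u(x)\ge A\ge b$, for $y\in Q_i$ we have
\[
I(y)\ge J(A-u_+(y))-(A/4)^{p-1}\ge(A/2)^{p-1}-(A/4)^{p-1}-2u_+(y)^{p-1}.
\]
The cell has diameter at most $4t$ and lies at distance at least $t$ from $x$. Thus $\ka(x-y)$ is comparable to $\ka(x-y_i)$ on $Q_i$. By (b),
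\[
\int_{Q_i}I(y)\ka(x-y)\,dy\ge t^N\ka(x-y_i)\big(cA^{p-1}-Cb^{p-1}\big)\ge0,
\]
if $C_1$ is large enough. The remaining cells contribute at least $-C(M,\ell)|\{d<t\}|$ in total, and this tends to $0$ with $\rho$. So the integral in \eqref{neg} is positive for small $\rho$, a contradiction.
\end{proof}

\section{Results for oscillating boundary data}
\subsection{Data concentrated on small balls}
The point $z\in K$ remains fixed in the next two lemmas. We start with the lower bound.

\begin{Lemma}\label{lower}
Let $0<\e<1$, and let $X=X_\rho\subset K$ be finite with $d_X\le\rho$ on $K$. Let $u$ be admissible, with $u\succeq0$ on $K$ and $u\succeq1$ on $K\cap\{d_X\le\e\rho\}$. Then
\[
u\succeq c_2\,\e^{N/(p-1)}\quad\text{on }\{d\ge\rho\}.
\]
\end{Lemma}
\begin{proof}
By \eqref{spread}, $u\succeq0$ on $\R^N$. Lemma \ref{decay}, applied to $(\frac34-u)_+$ in the balls $B_{\e\rho}(y)$ with $y\in X$, shows that $u\succeq\frac12$ on $\{d_X<c\e\rho\}$.

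Let $\tau\in(0,1)$ and $\tau\rho\le d(x)\le2\rho$. There is $y\in X$ with $\tau\rho\le|x-y|\le3\rho$, and at least half of $B_{c\e\rho}(y)$ lies outside $B_{\tau\rho}(x)$. We apply Lemma \ref{jump} to $u+\eta$ in $B_{\tau\rho}(x)$, with $\eta>0$ arbitrary, and obtain
\[
u\succeq\delta:=c(\tau)\e^{N/(p-1)}\quad\text{on }\{\tau\rho\le d\le2\rho\}.
\]
On $\{d<\tau\rho\}$ we still have $\delta-u\preceq\delta$. By \eqref{layer}, Proposition \ref{amp} applies to $\delta-u$ with $Y=K$, $t=\rho$ and $b=C\tau^{(N-m)/(p-1)}\delta$. We fix $\tau$ so that $C_1b\le\delta/2$. Then $u\succeq\delta/2$ on $\{d\ge\rho\}$.
\end{proof}

\begin{Lemma}\label{upper}
Let $p<2$, $sp<N$, $\frac{N-sp}p<\beta<\frac{N-sp}{p-1}$ and $0<\e<\frac14$. Let $X=X_\rho\subset K$ be nonempty and $\rho$-separated. Let $u$ be admissible, with $u\preceq1$ on $K$ and $u\preceq0$ on $K\cap\{d_X\ge\e\rho\}$. Then
\[
u\preceq C_2\,\e^\beta\quad\text{on }\{d\ge\rho\},
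\]
where $C_2$ also depends on $\beta$.
\end{Lemma}
\begin{proof}
Set $\Psi=(\e\rho/\min\{d_X,\rho\})^\beta$, so that $\Psi\ge\e^\beta$. Since $\beta(p-1)<N$ and $X$ is $\rho$-separated, the mean of $\Psi^{p-1}$ over any ball of radius $R$ is at most $C(\e\rho/\min\{R,\rho\})^{\beta(p-1)}$. Therefore
\begin{equation}\label{tailpsi}
T(\Psi;x,t)\le C(\e\rho/t)^\beta\qquad(x\in\R^N,\ 0<t\le\rho).
\end{equation}
By \eqref{spread}, $u\preceq1$ on $\R^N$. Let $A$ be the least nonnegative number such that $u-\Psi\preceq A$ on $\R^N$. It is enough to prove $A\le C\e^\beta$.

Given $\eta>0$, there is $r>0$ such that, for all small $\rho$, we have in $B_{2r}(z)$
\[
u<1+\eta,\qquad u<A+\Psi+\eta,\qquad u<\eta\ \text{ on }K\cap\{d_X\ge\e\rho\}.
\]
All points below are taken in $B_r(z)$. For small $\rho$, the contribution of $\R^N\setminus B_{2r}(z)$ to the tails is less than $\e^\beta$, and we absorb it without further mention.

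\textit{Step I}: There is $c_0\in(0,1)$ such that
\begin{equation}\label{improve}
u-C\Psi\preceq(1-c_0)A\quad\text{on }\{d_X\le\rho/2\}.
\end{equation}
Since $m>0$, there is $\Lambda\ge2$ such that $K$ meets $B_t(x_0)\setminus B_{t/\Lambda}(x_0)$ for all $x_0\in K$ and $t\le1$. Let $t=d_X(x)=|x-x_0|\le\rho/2$ with $x_0\in X$. Put $t'=t/(2\Lambda)$ and $\psi=\Psi(x)$. If $t'\le\e\rho$, then $u(x)<1+\eta\le C\psi+\eta$.

Otherwise, pick $y\in K$ with $2t'\le|y-x_0|<t$. The balls $B_{t'}(x)$ and $B_{t'}(y)$ lie in $\{d_X\ge t'\}$. In both of them, $w=(u-\eta)_+$ is a subsolution by (F2), vanishes on $K$, and is at most $A+(2\Lambda)^\beta\psi$. By Lemma \ref{decay} and \eqref{tailpsi}, there is a constant $\theta\in(0,1)$ such that
\[
w\le A/2+\psi\quad\text{in }B_{\theta t'}(y).
\]
The function $V=A+(2\Lambda)^\beta\psi-w$ is a nonnegative supersolution in $B_{t'}(x)$. It satisfies $V\ge A/2$ in $B_{\theta t'}(y)$ and $V_-\le\Psi$ in $B_{2r}(z)$. Lemma \ref{jump} in $B_{\theta t'/2}(x)$, together with \eqref{tailpsi}, gives $A\le CV(x)+C\psi$. Hence $w(x)\le(1-c_0)A+C\psi$, which proves \eqref{improve}.

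\textit{Step II}: Extension to all points. By \eqref{improve}, Proposition \ref{amp} applies to $u-(1-c_0)A$ with $Y=X$, $t=\rho/4$ and $b=C\e^\beta$. Consequently,
\[
u-C_3\Psi\preceq(1-c_0)A\quad\text{on }\R^N .
\]

\textit{Step III}: Removal of the factor $C_3$. After decreasing $r$, the function $U=u-(1-c_0)A-\eta$ satisfies $U\le C_3\Psi$ in $B_{2r}(z)$ for small $\rho$. For $x_0\in X\cap B_r(z)$ and $\vartheta\in(0,\frac14)$, let
\[
D=B_{\vartheta\rho}(x_0)\setminus\big(K\cup\overline{B_{\e\rho}(x_0)}\big),\qquad v(x)=\Big(\frac{\e\rho}{|x-x_0|}\Big)^\beta+C_3\Big(\frac\e\vartheta\Big)^\beta .
\]
Then $U\le v$ on $B_{\rho/2}(x_0)\setminus D$. Let $\tilde v=v$ in $B_{\rho/2}(x_0)$ and $\tilde v=v+U_+$ outside this ball. Since $p<2$, we have $J(a-e)-J(a)\ge-2e^{p-1}$ for all $a\in\R$ and $e\ge0$. By (F3), (F6) and \eqref{tailpsi},
\[
\Lp\tilde v\ge\big(c_\beta\vartheta^{-sp}-C\big)\e^{\beta(p-1)}\rho^{-sp}\quad\text{in }D,
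\]
with $C$ independent of $\vartheta$. We fix $\vartheta$ so that the right hand side is positive. Comparison yields $U\le v$ in $D$.

On $\{d_X\ge\vartheta\rho\}$ we already know that $U\le C_3(\e/\vartheta)^\beta$. Thus $U\le\Psi+C\e^\beta$ in $B_{r/2}(z)$. As $\eta$ is arbitrary, the definition of $A$ gives $A\le(1-c_0)A+C\e^\beta$, and the lemma follows.
\end{proof}

Hypothesis \eqref{H} enters only through the next result.

\begin{Proposition}\label{family}
Assume \eqref{H}. There is $L\in\mathbb N$ and, for all small $\rho>0$, there are $f_{1,\rho},\dots,f_{L,\rho}\in C(K)$ with
\begin{equation}\label{sum}
|f_{j,\rho}|\le1,\qquad\sum_{j=1}^Lf_{j,\rho}\ge\frac12\quad\text{on }K,
\end{equation}
such that for every $j$, all $g,a\in C(K)$ with $a>0$, and every compact $S\subset\Om$,
\begin{equation}\label{mean}
\limsup_{\rho\to0}\ \max_S\big(H(g+af_{j,\rho})-Hg\big)\le0 .
\end{equation}
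\end{Proposition}
\begin{proof}
\textit{Case (i)}: $m>N/(p-1)$. Let $\e<1/16$, and take a maximal $\rho/2$-separated set $\{y_i\}\subset K$. By Ahlfors regularity, there is $L\ge c\e^{-m}$, independent of $\rho$ and $i$, such that $K\cap B_{\rho/8}(y_i)$ contains $4\e\rho$-separated points $x_{i1},\dots,x_{iL}$. Put $X_j=\{x_{ij}\}_i$ and
\[
\phi_j=\min\Big\{1,\Big(2-\frac{d_{X_j}}{\e\rho}\Big)_+\Big\},\qquad\delta=c_2\e^{N/(p-1)},\qquad f_{j,\rho}=\delta-\phi_j .
\]
Then $d_{X_j}\le\rho$ on $K$ and $\sum_j\phi_j\le1$. Hence $\sum_jf_{j,\rho}\ge c\e^{N/(p-1)-m}-1$, and \eqref{sum} holds for a small fixed $\e$.

\textit{Case (ii)}: $m<(N-sp)/(p-1)$. Choose $\beta>m$ as in Lemma \ref{upper}, and take a maximal $\e\rho/2$-separated subset of $K$. Each of its points has at most $C\e^{-m}$ others within distance $\rho$. A greedy coloring writes it as a union of $L\le C\e^{-m}$ nonempty $\rho$-separated sets $X_j$. Repetitions are allowed, so that $L$ is independent of $\rho$. Put
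\[
\phi_j=\min\Big\{1,\Big(2-\frac{2d_{X_j}}{\e\rho}\Big)_+\Big\},\qquad\delta=C_2\e^\beta,\qquad f_{j,\rho}=\phi_j-\delta .
\]
Then $\sum_jf_{j,\rho}\ge1-C\e^{\beta-m}$ on $K$, and again \eqref{sum} holds for a small fixed $\e$.

Now let $U_\rho=H(g+af_{j,\rho})$ and $z\in K$. In Case (i) we apply Lemma \ref{lower} to $\delta-(U_\rho-g(z))/a(z)$. In Case (ii) we apply Lemma \ref{upper} to $\delta+(U_\rho-g(z))/a(z)$. On $K$, the chosen function differs from $\phi_j$ by an amount which tends to $0$ at $z$, uniformly in $\rho$. In both cases we obtain
\begin{equation}\label{bv}
U_\rho\preceq g(z)\quad\text{on }\{d\ge\rho\}.
\end{equation}
By (F1) and $|K|=0$, every sequence $\rho\to0$ has a subsequence along which $U_\rho$ converges, locally uniformly in $\Om$, to a solution $U$ which vanishes outside $B_2$. By \eqref{bv}, $\limsup_{\Om\ni x\to z}U(x)\le g(z)$ for every $z\in K$. Moreover, $|U|\le\max_K(|g|+a)\,H1$, so $U$ tends to $0$ at $\partial B_2$. Lemma \ref{touch} gives $U\le Hg$, and \eqref{mean} follows.
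\end{proof}

\subsection{Null sets and nontangential limits}
From now on $\lambda=1/(4L)$. We use the inequality $\log(1+t)\ge t-t^2$, valid for $|t|\le\frac12$.

\textbf{Proof of Theorem \ref{T1}}:
Let $v$ be a competitor for $\omega(\cdot,K)$ and let $t>0$. Then $v\ge H1-t$ near $\partial\Om$ and a.e.\ outside $\Om$, hence in $\Om$. Thus $\omega(\cdot,K)=H1$. This function is nonnegative in $\R^N$ and positive near $K$, so it is positive in $\Om$ by Lemma \ref{jump}.

We shall choose scales $\rho_2,\rho_3,\dots$ inductively. Put $F_{j,k}=1+\lambda f_{j,\rho_k}$ and
\[
E_j=\Big\{z\in K:\ \sup_k\sum_{i=2}^k\log F_{j,i}(z)=\infty\Big\}.
\]
These are $G_\delta$ sets. By \eqref{sum}, $\sum_j\log F_{j,i}\ge\lambda/2-L\lambda^2=\lambda/4$ on $K$. Hence $K=E_1\cup\dots\cup E_L$, whatever the scales are.

To make each $E_j$ null, we use the device, familiar from martingale theory, of setting gains aside. For $1\le j\le L$ and $n\ge1$, define continuous functions $c_k=c_k^{j,n}>0$ and $l_k=l_k^{j,n}\ge0$ on $K$, for $k\ge n$, by $c_n=1/n$, $l_n=0$ and
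\[
c_{k+1}=\min\{1,c_kF_{j,k+1}\},\qquad l_{k+1}=l_k+(c_kF_{j,k+1}-1)_+ .
\]
Their sum $g_k=c_k+l_k$ satisfies $g_{k+1}=g_k+\lambda c_kf_{j,\rho_{k+1}}$. Let $S_1\subset S_2\subset\cdots$ be compact sets exhausting $\Om$. By \eqref{mean}, we can choose $\rho_{k+1}$ so that
\[
Hg^{j,n}_{k+1}\le Hg^{j,n}_k+2^{-k}\quad\text{on }S_k
\]
for the finitely many pairs $(j,n)$ with $n\le k$. Consequently,
\begin{equation}\label{small}
Hg_k^{j,n}\le1/n+2^{1-n}\quad\text{on }S_n,\quad\text{for all }k\ge n .
\end{equation}
Since $\log\min\{1,t\}+(t-1)_+\ge\log t$ for $t>0$, we have
\[
l_k\ge l_k+\log c_k\ge-\log n+\sum_{i=n+1}^k\log F_{j,i}.
\]
Thus the nondecreasing sequence $l_k$ tends to infinity on $E_j$. The function
\[
v^{j,n}=\sup_kH\big(\min\{l_k^{j,n},1\}\big)
\]
is nonnegative and lower semicontinuous in $\R^N$, equals $1$ on $E_j$, and is a solution in $\Om$ by (F1). It is therefore a competitor in Definition \ref{hm}. As $l_k\le g_k$, \eqref{small} yields $\omega(\cdot,E_j)\le1/n+2^{1-n}$ on $S_n$. Letting $n\to\infty$, we conclude that $E_j$ is null. \qed

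For Theorem \ref{T2} we need to raise the datum on most of $K$, in the sense of $\mu$, without raising the solution appreciably.

\begin{Lemma}\label{push}
Assume \eqref{H}. Let $l<g<h$ be continuous functions on $K$, let $S\subset\Om$ be compact, and let $\eta>0$. There are continuous functions $\phi,\tilde\phi:K\to(0,1)$, with $\int\phi\,d\mu<\eta$ and $\int\tilde\phi\,d\mu<\eta$, such that
\[
H\big(h-\phi(h-l)\big)\le Hg+\eta\quad\text{and}\quad H\big(l+\tilde\phi(h-l)\big)\ge Hg-\eta\quad\text{on }S .
\]
\end{Lemma}
\begin{proof}
Let $q_0=(g-l)/(h-l)$. Given a continuous $q_i:K\to(0,1)$, put $g_i=l+q_i(h-l)$ and
\[
q_{i+1}=q_i+\lambda q_i(1-q_i)f_{j,\rho}.
\]
This function again takes values in $(0,1)$. By \eqref{mean}, we can choose $\rho$ so that $Hg_{i+1}\le Hg_i+2^{-i-1}\eta$ on $S$, for each of the $L$ choices of $j$. Moreover,
\[
\log q_{i+1}\ge\log q_i+\lambda(1-q_i)f_{j,\rho}-\lambda^2(1-q_i).
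\]
By \eqref{sum}, the average of $f_{j,\rho}$ over $j$ is at least $2\lambda$. Hence we can choose $j$ so that
\[
\int\log q_{i+1}\,d\mu\ge\int\log q_i\,d\mu+\lambda^2\int(1-q_i)\,d\mu .
\]
The left hand side is nonpositive, so $\sum_i\int(1-q_i)\,d\mu<\infty$. We take $\phi=1-q_i$ with $i$ large. Applying this result to $-h<-g<-l$ gives $\tilde\phi$.
\end{proof}

\textbf{Proof of Theorem \ref{T2}}:
(i) We construct continuous functions $l_k<h_k$ on $K$, starting from $l_0=0$ and $h_0=1$. Write $e_k=h_k-l_k$. At step $k\ge1$, let
\[
g_k=l_{k-1}+\tfrac13e_{k-1}\ \text{ for odd }k,\qquad g_k=l_{k-1}+\tfrac23e_{k-1}\ \text{ for even }k .
\]
Choose $t_k\in(0,1/k)$ such that $|Hg_k(x)-g_k(z)|\le2^{-k}$ whenever $z\in K$ and $|x-z|\le t_k$. Let $S_k=\{\gamma_0t_k\le d\le t_k\}$, which is a compact subset of $\Om$.

For odd $k$ we apply Lemma \ref{push} to $h_{k-1}-\frac34e_{k-1}<g_k<h_{k-1}$. For even $k$ we apply it to $l_{k-1}<g_k<l_{k-1}+\frac34e_{k-1}$. We obtain a continuous $\phi_k:K\to(0,1)$ with $\int\phi_k\,d\mu<2^{-k}$ such that, with the definitions
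\begin{align*}
&l_k=l_{k-1},&&h_k=h_{k-1}-\tfrac34\phi_ke_{k-1}&&\text{for odd }k,\\
&l_k=l_{k-1}+\tfrac34\phi_ke_{k-1},&&h_k=h_{k-1}&&\text{for even }k,
\end{align*}
we have on $S_k$
\[
Hh_k\le Hg_k+2^{-k}\ \text{ for odd }k,\qquad Hl_k\ge Hg_k-2^{-k}\ \text{ for even }k .
\]
The sequence $l_k$ increases to a function $l$, and $e_k$ decreases to $e=\prod_k(1-\frac34\phi_k)$. Since $\sum_k\phi_k<\infty$ $\mu$-a.e., we have $e>0$ $\mu$-a.e.

By (F1), $u=\lim_kHl_k$ is a solution in $\Om$. It vanishes outside $B_2$, and $0\le Hl_k\le u\le Hh_k\le1$ for every $k$. Let $z\in K$ with $e(z)>0$, and pick $x_k\in B_{t_k}(z)$ with $d(x_k)\ge\gamma_0t_k$. Then $x_k\in S_k\cap\Gamma_{\gamma_0}(z)$ and $x_k\to z$. Moreover,
\[
\limsup_{k\text{ odd}}u(x_k)\le l(z)+\tfrac13e(z)<l(z)+\tfrac23e(z)\le\liminf_{k\text{ even}}u(x_k).
\]
This proves (i).

(ii) Fix a compact set $S\subset\Om$ and $\eta\in(0,1)$. Start from $l_0=0$ and $g_0=\eta$. Given $0\le l_k<g_k<1$, Lemma \ref{push} provides a continuous $g_{k+1}$ with
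\[
l_k<g_{k+1}<1,\qquad\int(1-g_{k+1})\,d\mu<2^{-k},\qquad Hg_{k+1}\le Hg_k+2^{-k}\eta\ \text{ on }S .
\]
Put $l_{k+1}=(l_k+g_{k+1})/2$. The sequence $l_k$ increases, and it tends to $1$ $\mu$-a.e.\ because $g_k$ does. The function $v=\sup_kHl_k$ is a nonnegative solution in $\Om$ and is lower semicontinuous in $\R^N$. It satisfies $v\le3\eta$ on $S$, and it equals $1$ on a Borel set $E_{S,\eta}\subset K$ of full $\mu$-measure. Thus $\omega(\cdot,E_{S,\eta})\le3\eta$ on $S$.

Finally, take a sequence of compact sets $S$ exhausting $\Om$ and a sequence $\eta\to0$. The intersection $E$ of the corresponding sets $E_{S,\eta}$ is null and has full $\mu$-measure. \qed

\end{document}
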